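\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gitq}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
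\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Torelli theorem for real groups]{Torelli theorem for the moduli spaces of Higgs bundles for real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve of genus at least four is determined by its moduli space of Higgs bundles for any noncompact real form of a complex simple group. The Hitchin components are the only connected components whose isomorphism class does not depend on the curve. For the classical groups of non-Hermitian type we find all the cases in which a component fails to determine the curve.
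\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge 4$. Let $G$ be the identity component of a noncompact real form of a connected complex algebraic group with simple Lie algebra. The moduli space $\M(X,G)$ of $G$-Higgs bundles is homeomorphic to the character variety of $\pi_1(X)$ in $G$, so its topology depends only on $g$. The Torelli problem asks whether its complex structure determines $X$. The answer is known to be positive for compact groups \cite{MN,NR,BH} and for complex groups \cite{BG,BGHL,BGH}. For real forms, the closest results known to us concern projective varieties which occur, for a few groups of low rank, as minima of the Hitchin functional: symmetric products \cite{Fak}, and moduli spaces of pairs \cite{Mu} and of rank two quadratic pairs \cite{Ol}.

Here we solve the Torelli problem for every such $G$. We also study it one connected component at a time. Exceptions must then occur, since the Hitchin components of a split group are vector spaces \cite{Hi2}. We find a second family of exceptions, on hyperelliptic curves.

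We use the technique of \cite{BGHL,BGH,AG}: a moduli space of bundles has no vector fields, and this forces it into the fixed locus of a $\CC^*$-action. In those papers it is then recognized as the fixed component of largest dimension. That step relies on the nilpotent cone being Lagrangian, and is not available for real groups. We replace it by a dichotomy for the fixed components.

The plan is the following. In Section \ref{sec:actions} we compare two contracting $\CC^*$-actions on the same analytic space. Section \ref{sec:bundles} extends the Torelli theorem for principal bundles to the disconnected groups that we need. In Section \ref{sec:higgs} we prove the dichotomy: a fixed component either has a rational map to the Jacobian whose image generates it, or is a moduli space of bundles for the centralizer of an $\mathfrak{sl}_2$-triple. Section \ref{sec:collier} treats the components of Hitchin, Gothen and Collier for $\SO(n,n+1)$ by means of Picard bundles. The main results are proved in Section \ref{sec:torelli}.

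\begin{theorem}\label{thm:A}
Let $X$ and $X'$ be curves of genus at least $4$, and let $G$ and $G'$ be groups as above. If $\M(X,G)$ and $\M(X',G')$ are biholomorphic, then $X\cong X'$.
\end{theorem}

Let $\Sigma$ be a closed oriented surface of genus $g\ge4$, and let $\cC$ be a connected component of its $G$-character variety. A complex structure $X$ on $\Sigma$ turns $\cC$ into a complex space $\cC_X\subset\M(X,G)$. We say that $\cC_X$ \emph{determines} $X$ if $\cC_X\cong\cC_{X'}$ implies $X\cong X'$. Magical triples are recalled in Section \ref{sec:higgs}, and Collier and Prym components in Section \ref{sec:collier}.

\begin{theorem}\label{thm:B}
Suppose that $\cC$ is not a Hitchin component.
\begin{enumerate}
\item Let $\cC$ be a Prym component, with associated double cover $Y\to X$. Then $\cC_X$ determines $X$ if and only if $Y$ is not hyperelliptic. If $Y$ is hyperelliptic, then $\cC_{X'}\cong\cC_X$ for a two-dimensional family of curves $X'$.
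\item If $\cC$ is not a Prym component, then $\cC_X$ determines $X$ in each of the following cases:
\begin{enumerate}
\item $\cC$ contains a representation with relatively compact image;
\item $\cC$ contains the product of a Fuchsian representation in a magical $\SL(2,\RR)$ and a representation in its centralizer;
\item $\cC$ is a Collier component.
\end{enumerate}
\item For every other $\cC$, at most countably many isomorphism classes of curves $X'$ satisfy $\cC_{X'}\cong\cC_X$.
\end{enumerate}
\end{theorem}

No classification of the connected components is used in these theorems. By the known classifications, parts (1) and (2) cover all the non-Hitchin components for the classical groups of non-Hermitian type, and all the maximal ones for the classical groups of tube type (Corollary \ref{cor:classical}). We do not prove uniqueness in part (3). Among the known components, this affects those of Hermitian groups of dimension greater than three whose Toledo invariant is neither zero nor maximal, and the maximal ones of non-tube type. The bound $g\ge4$ comes from the codimension estimates of Section \ref{sec:bundles}.

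\section{Contracting actions}\label{sec:actions}

All varieties and analytic spaces are taken with their reduced structure, and they may be reducible. An action of $\CC^*$ on a connected quasi-projective variety $M$ is \emph{contracting} if there is a proper equivariant morphism from $M$ to a vector space with positive weights. The fiber $N$ over the origin is the \emph{core}. It is projective and contains all the fixed points.

The ring $\cO(M)$ is nonnegatively graded, with only the constants in degree zero. Hence $M^{\rm aff}=\Spec\cO(M)$ is a cone, with vertex $o$. The map $M\to M^{\rm aff}$ is the Remmert reduction of $M$, and its fiber over $o$ is $N$. For smooth polarized Fano fibrations, results similar to the next two were proved by Esparza \cite{Es}.

\begin{lemma}\label{lem:core}
If two varieties $M$ and $M'$ with contracting actions are biholomorphic, then some biholomorphism takes the core $N$ onto the core $N'$.
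\end{lemma}

\begin{proof}
Holomorphic vector fields on $M$ descend to $M^{\rm aff}$. For $y\in M^{\rm aff}$, let $d(y)$ be the dimension of the space of their values at $y$.

Suppose that $d(o)>0$. Then $v(f)(o)\neq0$ for some vector field $v$ and some homogeneous function $f$ of weight $w>0$. After replacing $v$ by a Fourier coefficient for the action of the circle, we may assume that $v$ lowers weights by $w$. Then $v(f)$ is a nonzero constant. Homogeneous holomorphic functions on $M^{\rm aff}$ are algebraic, so $v$ is a locally nilpotent derivation of $\cO(M)$. Thus $v$ is complete on $M^{\rm aff}$, and by properness also on $M$. Its flow gives a biholomorphism $M\cong f^{-1}(0)\times\CC$. The action on $f^{-1}(0)$ is contracting and has the same core.

Repeating this, we obtain $M\cong M_0\times\CC^k$, where $d(o)=0$ for $M_0$. On $M_0^{\rm aff}\times\CC^k$ we have $d=k$ along $\{o\}\times\CC^k$. Elsewhere $d>k$, because the generator of the action on $M_0^{\rm aff}$ vanishes only at $o$. Write likewise $M'\cong M_0'\times\CC^{k'}$. A biholomorphism preserves $d$, so it takes $N\times\CC^k$ onto $N'\times\CC^{k'}$, and $N\times\{0\}$ onto some $N'\times\{c\}$. It remains to compose with a translation.
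\end{proof}

\begin{proposition}\label{prop:commute}
The biholomorphism of Lemma \ref{lem:core} can be chosen so that the two actions commute on the core.
\end{proposition}

\begin{proof}
Identify $(M,N)$ with $(M',N')$, and call the actions $\sigma$ and $\sigma'$. As $N$ is projective, both are algebraic on $N$, and they generate a connected linear algebraic subgroup $\Gamma\subset\Aut(N)$. Some $\gamma\in\Gamma$ conjugates $\sigma'$ into a maximal torus containing $\sigma$. This $\gamma$ is a finite product of elements of the form $\sigma(t)$ and $\sigma'(t)$, so it extends to a biholomorphism of $M$.
\end{proof}

\begin{corollary}\label{cor:finite}
Fix $M$. As $M'$ runs over the varieties with a contracting action which are biholomorphic to $M$, the irreducible components of their fixed loci fall into finitely many isomorphism classes.
\end{corollary}

\begin{proof}
We have $N'\cong N$, and the action on $N'$ is conjugate to a cocharacter of a fixed maximal torus of $\Aut^0(N)$. A torus action has finitely many stabilizers, so its cocharacters have finitely many fixed loci.
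\end{proof}

\section{Principal bundles}\label{sec:bundles}

Let $C$ be a complex reductive group, possibly disconnected. Write its Lie algebra as $\fc=\fs\oplus\ft$, with $\fs$ semisimple and $\ft$ central. Let $\B(X,C)$ be the moduli space of semistable $C$-bundles of degree zero. It is normal and projective, and its points are the conjugacy classes of representations of $\pi_1(X)$ in a maximal compact subgroup of $C$; see \cite{Ra,AB,Fal}.

Fix a connected component $F$ of $\B(X,C)$ and a flat bundle $E$ in it. We attach to them the following objects.
\begin{itemize}
\item The \'etale cover $Y\to X$ whose fiber over $x$ is the set of simple ideals of $E(\fs)_x$. It is empty if $\fc$ is abelian.
\item The simply connected group scheme $\cS$ over $X$ with Lie algebra $E(\fs)$, and the moduli space $S$ of semistable $\cS$-torsors. We have $S=\prod S_i$, where $S_i$ is the moduli space for a simple group scheme on the connected component $Y_i$ of $Y$.
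\item The abelian variety $P$ of topologically trivial torsors under the connected center of $C^0$, twisted by $E$. If the monodromy fixes a nonzero vector of $\ft$, then $\Jac(X)$ is an isogeny factor of $P$.
\end{itemize}
The variety $F$ is the quotient of the space of semistable holomorphic structures on $E$ by the complex gauge group $\cG$. The quotient by the identity component of $\cG$ is $S\times\widetilde P$, where $\widetilde P=H^1(E(\ft))$ is the universal cover of $P$. Thus
\begin{equation}\label{eq:F}
F=(S\times\widetilde P)/\pi_0(\cG),
\end{equation}
and there is a finite surjective morphism $S\times P\to F$.

\begin{lemma}\label{lem:dense}
The representations in $F$ whose Zariski closure does not contain $C^0$ lie in a countable union of subvarieties of codimension at least $3$, and at least $5$ if $\fc$ is semisimple. The morphism $S\times P\to F$ is \'etale in codimension one.
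\end{lemma}

\begin{proof}
Let $\ft_0\subset\ft$ be the subspace fixed by the monodromy, so that $\dim F=(g-1)\dim C+\dim\ft_0$. There are countably many conjugacy classes of reductive subgroups $L\subset C$. The representations with Zariski closure $L$ depend on at most $(g-1)\dim L+\dim\fl^L$ parameters. Put $k=\dim C-\dim L>0$. The toral subalgebra $\fl^L$ acts orthogonally on $\fc/\fl$, with kernel contained in $\ft_0$. Hence the codimension is at least $(g-1)k-\lfloor k/2\rfloor$. If $\fc$ is semisimple, then $k\ge2$. This proves the first claim.

An automorphism of a bundle whose monodromy has closure containing $C^0$ centralizes $C^0$. It therefore fixes every holomorphic structure. So the group in \eqref{eq:F}, taken modulo the kernel of its action, acts freely in codimension one.
\end{proof}

Let $S^\circ\subset S$ be the smooth open set of stable torsors with only central automorphisms. By Lemma \ref{lem:dense}, applied to the quotient of $C$ by the connected center of $C^0$, its complement has codimension at least $5$. So $S^\circ$ and the smooth locus of $S$ have the same fundamental group and the same $H^3$. The next argument follows \cite{AB,AS,BH}.

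\begin{lemma}\label{lem:H3}
The variety $S^\circ$ is simply connected. There is a $\cG$-equivariant isomorphism $H_1(Y,\ZZ)\cong H^3(S^\circ,\ZZ)$, which respects the Hodge structures up to a Tate twist. Every ample line bundle on $S$ defines a polarization of $H^3(S^\circ,\ZZ)$ of the form $\sum c_i\theta_i$, where $c_i>0$ and $\theta_i$ is the intersection form of $Y_i$.
\end{lemma}

\begin{proof}
Let $\widetilde\cG$ be the group of smooth sections of $\cS$, and let $\cA$ be the affine space of holomorphic structures on the trivial smooth $\cS$-torsor. The structures which are not stable admit a parabolic reduction of nonnegative degree, and have codimension at least $g-1\ge3$. So the preimage of $S^\circ$ in $\cA$ is $4$-connected, and $\widetilde\cG$ acts freely on it modulo its finite center.

Now $\widetilde\cG$ is the group of sections of a bundle of simply connected simple groups over $Y$. These groups are $2$-connected, their $\pi_3$ is canonically $\ZZ$, and their $\pi_4$ is finite. Obstruction theory gives
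\[
\pi_1(S^\circ)=0,\qquad \pi_2(S^\circ)\otimes\QQ=H^2(Y,\QQ),\qquad \pi_3(S^\circ)/\text{torsion}=H^1(Y,\ZZ).
\]
The last isomorphism is given by the basic characteristic class of degree four. On each $Y_i\times S^\circ$, this class is a rational multiple of the second Chern class of the universal adjoint bundle. The Hurewicz map in degree three is onto, since $S^\circ$ is simply connected. Hence the slant product with this algebraic class is the required isomorphism.

Let $W$ be a general complete intersection threefold in $S$ for a multiple of the given ample bundle. It is smooth and contained in $S^\circ$. By the Lefschetz theorem for quasi-projective varieties, $H^1(W,\QQ)=0$ and $H^3(S^\circ,\ZZ)$ injects into $H^3(W,\ZZ)$. So the cup product of $W$ is a polarization.

By the computation of $\pi_2$, the ample bundle is a rational combination of the determinant bundles of the factors $S_i$. It therefore deforms when the complex structures of the curves $Y_i$ vary independently, and the polarization is locally constant in this family. Thus the polarization is invariant under a subgroup of finite index of $\prod\Sp(H_1(Y_i,\ZZ))$, and it has the stated form.
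\end{proof}

\begin{lemma}\label{lem:noaction}
Every algebraic action of $\CC^*$ on $F$ is trivial.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dense}, a finite cover of $\CC^*$ acts on $S\times P$. It acts trivially on the Albanese variety $P$, so it suffices to consider an action on $S$. Its generator is a function $f$ on $T^*S^\circ$, linear on the fibers.

We use two properties of the normal moduli space of Higgs $\cS$-torsors \cite[\S\S II--III]{Fal}; for outer forms see also \cite[\S4]{Ng}. It contains $T^*S^\circ$ with complement of codimension at least two, and the connected components of its general Hitchin fiber are Lagrangian abelian varieties. So $f$ extends, it is constant on these abelian varieties, and its Hamiltonian vector field is tangent to them. This vector field generates the cotangent lift of the action, whose nonconstant orbits are rational curves. An abelian variety contains no rational curve, so the action is trivial.
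\end{proof}

\begin{proposition}\label{prop:bundles}
Let $F'$ be a connected component of $\B(X',C')$, where $X'$ has genus at least $4$, and suppose that $F\cong F'$. Then $Y\cong Y'$, and $P$ is isogenous to $P'$. Suppose in addition that either
\begin{enumerate}
\item $C$ preserves a simple ideal of $\fc$, or
\item $\fc=\mathfrak{so}_4$ and $C$ has two connected components.
\end{enumerate}
Then $X$ is an \'etale cover of $X'$.
\end{proposition}

\begin{proof}
Take the normalization of a dominant component of the fiber product of $S\times P$ and $S'\times P'$ over $F$. It is \'etale in codimension one over both factors. By purity of the branch locus and Lemma \ref{lem:H3}, it has the form $S\times P_1\cong S'\times P_1'$, with isogenies $P_1\to P$ and $P_1'\to P'$. Comparing Albanese maps, we get $P_1\cong P_1'$ and $S\cong S'$.

Lemma \ref{lem:H3} now gives an isomorphism of polarized abelian varieties
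\[
\prod(\Jac(Y_i),c_i\theta_i)\cong\prod(\Jac(Y'_j),c'_j\theta'_j).
\]
Each factor is indecomposable, and the decomposition of a polarized abelian variety into indecomposable factors is unique \cite{De}. By the classical Torelli theorem, the isomorphism is induced, up to a sign on each factor, by an isomorphism $Y\cong Y'$. If some component of $Y$ is isomorphic to $X$, we are done. This is so in case (1), and in case (2) when $Y$ is disconnected.

It remains to treat case (2) when $Y=E/C^0$ is a connected double cover, with involution $\iota$. We claim that some gauge transformation induces $\iota$. Choose $\gamma\in C\setminus C^0$ and lift the class of the cover to a homomorphism $w:\pi_1(X)\to\ZZ$. As a smooth bundle, $E$ is obtained from the flat bundle with monodromy $\gamma^w$ by regluing over a disc with a loop $\ell$ in $C^0$. Call the result $E_\ell$. The element $\gamma$ gives an isomorphism $E_\ell\cong E_{\gamma\ell\gamma^{-1}}$ covering $\iota$. Moving the disc along a loop on which $w$ is odd gives another such isomorphism, covering the identity. This proves the claim.

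Here $P=P'=0$, so the isomorphism $S\cong S'$ lifts $F\cong F'$ and matches the covering groups. By \eqref{eq:F} and Lemma \ref{lem:H3}, $\iota$ acts on $H_1(Y',\ZZ)$ in the same way as some automorphism of $Y'$ over $X'$. Hence it equals that automorphism, and the \'etale map $Y'\to X'$ factors through $Y/\iota=X$.
\end{proof}

\section{Higgs bundles for real groups}\label{sec:higgs}

Let $\fg=\fh\oplus\fm$ be the complexified Cartan decomposition of the Lie algebra of $G$, and let $\langle\,,\rangle$ be the Killing form. Let $H$ be the complexification of a maximal compact subgroup of $G$, and let $K$ be the canonical bundle of $X$. A $G$-Higgs bundle is an $H$-bundle $E$ with a section $\Phi$ of $E(\fm)\otimes K$. The moduli space $\M(X,G)$ of polystable $G$-Higgs bundles is quasi-projective, and its Hitchin map is proper \cite{GGM1,Sc}. So the action
\begin{equation}\label{eq:action}
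t\cdot(E,\Phi)=(E,t\Phi)
\end{equation}
is contracting on each connected component.

We recall the local structure at a polystable point $p=(E,\Phi)$. Let $A$ be its automorphism group, which is reductive. Let $\fz=\fz_\fh\oplus\fz_\fm$ be the space of sections of $E(\fg)$ commuting with $\Phi$. This is the Lie algebra of the complexified centralizer of the corresponding representation, a reductive group, and the Killing form is nondegenerate on it. The hypercohomology of the complex
\begin{equation}\label{eq:complex}
\ad\Phi:E(\fh)\longrightarrow E(\fm)\otimes K
\end{equation}
satisfies $\HH^0=\fz_\fh$ and $\HH^2=\fz_\fm^*$. Represent $\HH^1$ by harmonic one-forms with values in $E(\fg)$. The Kuranishi family identifies the germ of $\M(X,G)$ at $p$ with the germ of $Q\gitq A$ at the origin, where
\begin{equation}\label{eq:cone}
Q=\Big\{x\in\HH^1:\int_X\langle[s,x]\wedge x\rangle=0\ \text{ for all }s\in\fz_\fm\Big\}.
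\end{equation}
The equations are exactly quadratic because of the K\"ahler identities \cite[\S2]{Si1}, \cite[\S10]{Si2}. Indeed, the Kuranishi deformation attached to $x$ differs from $x$ by a $D'$-exact form, which does not contribute to the integral.

\begin{lemma}\label{lem:zeta}
If $p$ is a fixed point of \eqref{eq:action}, there is a unique section $\zeta$ of $E(\fh)$ which is orthogonal to $\fz$ and satisfies $[\zeta,\Phi]=\Phi$. It is fixed by $A$, it commutes with $\fz$, and it is semisimple with constant rational eigenvalues.
\end{lemma}

\begin{proof}
The pairs $(u,t)$, where $u:(E,\Phi)\to(E,t\Phi)$ is an isomorphism, form a reductive extension $\widehat A$ of $\CC^*$ by $A$. So the equation $[\zeta,\Phi]=\Phi$ has solutions. They form a coset of $\fz_\fh$, and exactly one is orthogonal to $\fz$. By uniqueness it is fixed by $A$. For $s,s'\in\fz$ we have $[s,\zeta]\in\fz$ and $\langle[s,\zeta],s'\rangle=-\langle\zeta,[s,s']\rangle=0$, so $[s,\zeta]=0$. Thus $(\zeta,1)$ lies in the Lie algebra of the central torus of $\widehat A^0$, where it is defined by rational linear equations.
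\end{proof}

Write $E(\fg)_j$ for the eigenbundle of $\ad\zeta$ with eigenvalue $j$. The complex \eqref{eq:complex} is the direct sum of the complexes $E(\fh)_j\to E(\fm)_{j+1}\otimes K$. The Kuranishi chart is equivariant for (a finite cover of) the circle, which acts on the $j$-th summand with weight $-j$. Since $\zeta$ commutes with $\fz_\fm$, the space $\HH^2$ has weight $1$. Therefore
\begin{equation}\label{eq:unobstructed}
\HH^1_{\le0}\subset Q,
\end{equation}
where the subscript refers to the weight.

By a \emph{triple} we mean elements $e,f\in\fm$ and $h\in\fh$ with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The zero triple is allowed. There are finitely many $H$-conjugacy classes of triples, each open and closed in the set of all triples. Let $C\subset H$ be the centralizer of a triple, and let $V_k\subset\fg$ be its space of highest weight vectors of weight $k$.

The cocharacter $h$ gives a homomorphism $\CC^*\times C\to H$. Applied to $K^{-1/2}$ and a $C$-bundle $E_C$, it yields an $H$-bundle $E$ on which $e$ is a Higgs field. We obtain a morphism
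\begin{equation}\label{eq:fuchsian}
\B(X,C)\longrightarrow\M(X,G)
\end{equation}
with image in the fixed locus. The corresponding representations are products of the uniformizing representation of $X$, composed with $\SL(2,\RR)\to G$, and a representation in a compact subgroup of the centralizer. Such fixed points appear as maximal variations of Hodge structure in \cite{BCGT}.

At these points $\zeta=h/2$, because the image of $\ad\Phi$ is orthogonal to $\fz$. Since $e$ and $h$ determine $f$, the Higgs bundle determines $E_C$, and both have the same automorphisms. So \eqref{eq:fuchsian} is injective, and each connected component of $\B(X,C)$ is the normalization of its image.

\begin{definition}
A Fuchsian locus is the image under \eqref{eq:fuchsian} of a connected component of $\B(X,C)$.
\end{definition}

A nonzero triple is \emph{magical} \cite{BCGGO} if $V_0\subset\fh$ and $V_k\subset\fm$ for all $k>0$. By the classification of these triples \cite[Theorem C and \S\S3--4]{BCGGO}, one of the following holds.
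\begin{enumerate}
\item[(M1)] $\fc=0$ and the triple is principal. The Fuchsian loci lie in Hitchin components.
\item[(M2)] $\fc=\mathfrak{so}_2$, the group $G$ is locally $\SO(n,n+1)$ with $n\ge2$, and $e$ has Jordan type $(2n-1,1,1)$.
\item[(M3)] $\fc=\mathfrak{so}_4$, and $G$ is locally $\Sp(8,\RR)$ or $\SO(n,n+3)$. Then $C$ is an open subgroup of $\mathrm{O}(4)$, $\mathrm{PO}(4)$ or a group $\mathrm{Pin}(4)$, so it has at most two connected components.
\item[(M4)] $\fc$ is simple.
\end{enumerate}

\begin{lemma}\label{lem:minimal}
Let $p$ be a point of a Fuchsian locus $F$. Then $\HH^1$ has no negative weights if and only if the triple is zero or magical. In that case $F$ is an irreducible component of the fixed locus. Moreover, for $q$ near $p$ the points $t\cdot q$ with $|t|\le1$ stay near $p$, and they converge to a point of $F$ as $t\to0$.
\end{lemma}

\begin{proof}
The cokernel of \eqref{eq:complex} is spanned by lowest weight vectors, so it contributes only positive weights to $\HH^1$. From the kernel we obtain
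\[
\HH^1_{\le0}=\bigoplus_{k\ge0}H^1\big(E_C(V_k\cap\fh)\otimes K^{-k/2}\big),
\]
where the $k$-th summand has weight $-k/2$. By Riemann--Roch, there are no negative weights if and only if $V_k\subset\fm$ for all $k>0$.

Suppose that this holds and $e\ne0$. An element of $V_0\cap\fm$ maps $V_k$ to $V_k\cap\fh=0$ for $k>0$. But the elements of $V_0$ which annihilate all these $V_k$ form a proper ideal of the simple algebra $\fg$. Hence $V_0\subset\fh$, and the triple is magical.

The part of weight zero is $H^1(E_C(\fc))$, and its quotient by $A$ is the germ of $\B(X,C)$. The remaining claims follow from the Kuranishi chart.
\end{proof}

We can now prove the dichotomy.

\begin{proposition}\label{prop:dichotomy}
Let $Z$ be an irreducible component of the fixed locus of \eqref{eq:action}. Then either $Z$ is a Fuchsian locus, or there is a rational map $Z\dashrightarrow\Jac(X)$ whose image lies in no translate of a proper abelian subvariety.
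\end{proposition}

\begin{proof}
By Lemma \ref{lem:zeta}, the fixed points with their gradings are parametrized by countably many algebraic families, and one of these dominates $Z$. So there is a smooth dense open set $Z^\circ\subset Z$, meeting no other fixed component, on which the eigenvalues $j$ are constant, with common denominator $b$, and on which
\[
\delta:Z^\circ\longrightarrow\Pic(X),\qquad \delta(E,\Phi)=\bigotimes_j\big(\det E(\fg)_j\big)^{\otimes bj},
\]
is a morphism. Suppose that its image lies in a translate of a proper abelian subvariety. Then some nonzero $\omega\in H^0(K)$, regarded as a one-form on $\Pic(X)$, satisfies $\delta^*\omega=0$.

Let $p=(E,\Phi)\in Z^\circ$, and consider the linear form
\[
\lambda:\HH^1\longrightarrow H^1(E(\fh))\xrightarrow{\ \langle\omega\zeta,\,\cdot\,\rangle\ }H^1(K)=\CC.
\]
Let $x\in\HH^1$ be $A$-invariant and of weight zero. By \eqref{eq:unobstructed}, the small multiples of $x$ define polystable deformations of $p$. They retain the group $A$ and the section $\zeta$, so they lie in $Z^\circ$. The value of $\delta^*\omega$ on $x$ is $b\lambda(x)$, hence $\lambda(x)=0$. The form $\lambda$ is itself $A$-invariant and of weight zero, and $A$ is reductive. Therefore $\lambda=0$.

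Thus $\omega\zeta$ annihilates the kernel of $H^1(E(\fh))\to H^1(E(\fm)\otimes K)$. By Serre duality,
\begin{equation}\label{eq:JM}
\omega\zeta=[\Phi,\psi]\qquad\text{for some }\psi\in H^0(E(\fm)).
\end{equation}
Taking a homogeneous part, we may assume that $\psi$ lies in $E(\fm)_{-1}$. Then, in a local trivialization of $K$, the elements $e=\Phi$, $h=2\zeta$ and $f=2\psi/\omega$ form a triple at every point where $\omega\ne0$.

It follows that every eigenvalue $j$ lies in $\frac12\ZZ$, and that for $j>0$ the map
\[
(\ad\Phi)^{2j}:E(\fg)_{-j}\longrightarrow E(\fg)_j\otimes K^{2j}
\]
is an isomorphism away from the zeros of $\omega$. The bundles $E(\fg)_{\pm j}$ are dual to each other. Taking determinants, we find that $\delta(p)$ lies in the subgroup of $\Pic(X)$ generated by the zeros of $\omega$. This subgroup is countable and independent of $p$, so $\delta$ is constant.

Consequently \eqref{eq:JM} can be solved for every $\omega\in H^0(K)$. As $K$ has no base points and $f$ is determined by $e$ and $h$, the sections $2\psi/\omega$ glue. We obtain a triple at every point of $X$, in a constant conjugacy class. This says that $(E,\Phi)$ arises from a $C$-bundle $E_C$ by the construction above.

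A subbundle $W\subset E_C(V_k)$ gives the $\Phi$-invariant subbundle $W\otimes\Sym^k(K^{1/2}\oplus K^{-1/2})$ of the semistable Higgs bundle $E(\fg)$. Hence every $E_C(V_k)$ is semistable of degree zero. So is $E_C$, because $C$ acts on $\bigoplus V_k$ with finite kernel. Thus $Z^\circ$ is covered by the finitely many Fuchsian loci. These are closed, irreducible and fixed, so $Z$ is one of them.
\end{proof}

For groups of Hermitian type we will also need the following lemma.

\begin{lemma}\label{lem:singular}
Let $p=(E,\Phi)$ be a singular point of $\M(X,G)$. If all the singular points near $p$ are fixed by \eqref{eq:action}, then $\Phi=0$.
\end{lemma}

\begin{proof}
Let $\fl=\fl_\fh\oplus\fl_\fm\subset E(\fg)$ be the subbundle of elements fixed by $A$ and commuting with $\fz$. It is a graded orthogonal direct summand of the Higgs bundle $E(\fg)$, and $\Phi$ takes values in it. Let $U\subset\HH^1$ be the corresponding summand. The group $A$ acts trivially on $U$, and the equations \eqref{eq:cone} do not involve $U$. So $U$ splits off equivariantly as a smooth factor of the germ at $p$. Since $p$ is singular, this factor lies in the singular locus, and by hypothesis it has weight zero.

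Suppose that $\Phi\neq0$. The kernel $\mathcal K$ of $\ad\Phi$ on $(\fl_\fm)_1$ has positive rank, since $\Phi$ takes values in it. By semistability, $\deg\mathcal K\le0$. The cokernel of
\[
\ad\Phi:(\fl_\fh)_{-2}\longrightarrow(\fl_\fm)_{-1}\otimes K
\]
is $\mathcal K^*\otimes K$ modulo torsion. Its Euler characteristic is thus at least $(g-1)\rk\mathcal K$, and it has a nonzero section. On a curve every section of the cokernel lifts to the first hypercohomology. So $U$ contains a nonzero vector of weight $2$, a contradiction.
\end{proof}

\section{The Collier components}\label{sec:collier}

In this section $G$ is $\SO_0(n,n+1)$ or $\Spin(n,n+1)$, with $n\ge1$. Put $a=1$ in the first case and $a=2$ in the second. Consider a triple of Jordan type $(2n-1,1,1)$, which is zero when $n=1$. Its centralizer $C$ is isomorphic to $\SO(2,\CC)$ if $n$ is odd, and to $\mathrm O(2,\CC)$ if $n$ is even. Let $W$ be the two-dimensional representation of $C$ with weights $\pm a$.

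Let $M_0$ be a connected component of the moduli space of polystable pairs $(E_C,s)$ with $s\in H^0(E_C(W)\otimes K^n)$. Then
\[
M=M_0\times\bigoplus_{j=1}^{n-1}H^0(K^{2j})
\]
is a connected component of $\M(X,G)$. This is due to Hitchin \cite{Hi1} for $n=1$, to Gothen \cite{Go} for $\Sp(4,\RR)$ and to Collier \cite{Co} for the orthogonal groups; see \cite[Theorem 4.1]{ABC} and, for the spin groups, \cite[Theorem B]{BCGGO}. We call these the \emph{Collier components}. For $n=1$ every component is of this kind.

If the double cover $Y=E_C/C^0$ is connected, we call $M$ a \emph{Prym component}. This requires $n$ to be even. By Lemma \ref{lem:core}, in the proofs below we may use the core of $M$ and its normal cone as invariants of the analytic space $M$.

\begin{proposition}\label{prop:collier}
A Collier component which is neither a Hitchin component nor a Prym component determines $X$.
\end{proposition}

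\begin{proof}
Here $E_C$ is given by a line bundle $\xi$. Put $L=\xi^a$, so that $s=(\beta,\gamma)$ lies in $H^0(L^{-1}K^n)\oplus H^0(LK^n)$. By symmetry we may assume that $d=\deg L\ge0$. We will recover $\Jac(X)$ with its principal polarization $\theta$.

Suppose that $d>0$. Stability means that $\beta\ne0$. Its divisor $D$ has degree $k=n(2g-2)-d$, and $k=0$ gives the Hitchin components, so $k>0$. If $a=1$, the core is $\Sym^kX$. If $a=2$, then $k$ is even, and the core is the pullback of $\Sym^kX\to\Pic^k(X)$ under multiplication by two. Since $\pi_1(\Sym^kX)=H_1(X,\ZZ)$ for $k\ge2$, in both cases the Albanese map of the core is the map to $\Pic^{d/a}(X)$ given by $\xi$.

The space $M_0$ is the vector bundle $\cV$ over the core with fiber $H^0(K^{2n}(-D))$. The normal bundle of the core in $M$ is the sum of $\cV$ and a trivial bundle. Let $\eta$ be the class of $\Sym^{k-1}X$ in $\Sym^kX$. By \cite[Chapter VIII, \S2]{ACGH}, on $\Sym^kX$ we have
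\[
c_1(\cV^*)=\big((4n-1)(g-1)-k\big)\eta+\theta,
\]
and the coefficient of $\eta$ is positive. By Poincar\'e's formula, the direct image of $\eta^j$ in the Jacobian is $\theta^{g-k+j}/(g-k+j)!$, read as zero if $k-j>g$. So, for either value of $a$, the direct image of $c_1(\cV^*)^{k-1}$ under the Albanese map is a positive multiple of $\theta^{g-1}$. This determines $\theta$.

Suppose that $d=0$. Then every pair is semistable, and the core is $\Jac(X)$ or $\Jac(X)/\pm1$. An isomorphism of Kummer varieties of dimension at least two lifts to the abelian varieties, since the lattice is the unique torsion-free subgroup of index two in the fundamental group of the smooth locus. So we recover $\Jac(X)$ in both cases.

Let $\cV^\pm$ be the Picard bundles with fibers $H^0(L^{\pm1}K^n)$, defined outside a finite set. Away from finitely many points of $\Jac(X)$, the space $M_0$ is locally the bundle of cones of decomposable tensors in $\cV^+\otimes\cV^-$. So the conormal sheaf of the core pulls back there to the sum of $(\cV^+\otimes\cV^-)^*$ and a trivial bundle. As $c_1(\cV^\pm)=-a^2\theta$, its first Chern class is a positive multiple of $\theta$.
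\end{proof}

Now let $M$ be a Prym component, and let $\iota$ be the involution of $Y$. A point of $M_0$ is given by a line bundle $\xi$ on $Y$, a trivialization of $\Nm\xi$, and a section $s\in H^0(Y,\xi^aK_Y^n)$. These data are taken modulo $\iota$ and modulo the automorphism $-1$ of $\xi$. The bundle $\xi$ varies in one of the two components of the kernel of the norm. Choosing a point of order at most two as origin, we identify that component with the Prym variety $P$. The core is then $P/\pm1$.

\begin{proposition}\label{prop:prym}
If $Y$ is not hyperelliptic, the Prym component $M$ determines $X$. If $Y$ is hyperelliptic, its isomorphism class is constant along a two-dimensional family of curves through $X$.
\end{proposition}

\begin{proof}
Choose a universal line bundle on $Y\times P$ which is numerically trivial along $P$ and has trivial norm. Let $\cV$ be the resulting bundle on $P$ with fibers $H^0(\xi^aK_Y^n)$. As above, the core determines $P$, and we work over the complement of the $2$-torsion points.

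If $a=2$, the normal bundle of the core is the sum of $\cV$ and a trivial bundle. If $a=1$, the normal cone to the singular locus of $M$, restricted to the core, is $\cV/\pm1$. This cone determines $\PP(\cV)$ together with $\cO(2)$, and hence $\cV$ up to a line bundle of order at most two. These identifications extend over the finitely many missing points by Hartogs' theorem.

Let $\alpha:Y\to\widehat P$ be the Abel--Prym map. By construction, $\cV$ is the Fourier--Mukai transform of the direct image under $a\alpha$ of a line bundle on $Y$. By Mukai's inversion theorem \cite{Muk}, we recover the curve $a\alpha(Y)$ up to translation, as the one-dimensional part of the support of the inverse transform. Any irreducible component of its preimage under multiplication by $a$ is a translate of $\alpha(Y)$.

The map $\alpha$ is an embedding if $Y$ is not hyperelliptic, and otherwise its image has genus $g-1$ \cite[\S12.5]{BL}. So the two cases are distinguished by $M$. In the first we recover $Y$ together with the subspace $H^0(\widehat P,\Omega^1)\subset H^0(K_Y)$. The involution $\iota$ acts as $-1$ on this subspace and as $+1$ on its orthogonal complement for the Hodge inner product. This determines $\iota$, and hence $X$.

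Suppose that $Y$ is hyperelliptic. Then $X$ has an equation $y^2=f_1(t)f_2(t)$ with $\deg f_1=2g$ and $\deg f_2=2$, and
\[
Y=\Gamma\times_{\PP^1}R,\qquad \Gamma:\ u^2=f_1(t),\qquad R:\ v^2=f_2(t).
\]
The curve $R$ is rational, and $\iota$ is the product of the involutions $\iota_\Gamma$ and $\iota_R$. Write $\cO(m)$ for the pullback of $\cO_{\PP^1}(m)$, so that $K_Y=\cO(g-1)$. For $\epsilon\in\{0,1\}$, consider the bundles
\[
\xi=\lambda\boxtimes\cO_R(\epsilon),\qquad\lambda\in\Pic^{-\epsilon}(\Gamma).
\]
Their norm is the pullback to $X$ of the trivial bundle $\Nm_{\Gamma/\PP^1}(\lambda)\otimes\cO(\epsilon)$. The cover $Y\to\Gamma$ is ramified, so $\Pic(\Gamma)$ injects into $\Pic(Y)$. Since $\Gamma$ has genus $g-1$, each value of $\epsilon$ gives a component of the kernel of the norm. The two components are distinct. Indeed, the pullback of $\cO_R(1)$ has two independent sections, while the pullback of a bundle $\mu$ of degree one on $\Gamma$ has $h^0(\mu)+h^0(\mu(-1))\le1$.

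The direct image of $\cO_R(a\epsilon)$ on $\PP^1$ is the sum of two eigenbundles $\cO(m_+)$ and $\cO(m_-)$ for a lift of $\iota_R$. The integers $m_\pm$ do not depend on $f_2$. By base change,
\[
H^0(Y,\xi^aK_Y^n)=\bigoplus_{\pm}H^0\big(\Gamma,\lambda^a\otimes\cO(n(g-1)+m_\pm)\big),
\]
and $\iota$ acts on the two summands as $\pm\iota_\Gamma^*$. These identifications hold in families. They describe $M_0$, including the trivialization of the norm and the actions of $\iota$ and $-1$, in terms of $\Gamma$ and $\epsilon$ alone. So $M$ does not change when the two roots of $f_2$ move.
\end{proof}

\section{The Torelli theorems}\label{sec:torelli}

\begin{proposition}\label{prop:main}
Let $M\subset\M(X,G)$ be a connected component which contains a Fuchsian locus $F$ for a zero or magical triple with $\fc$ nonabelian. Suppose that $M$ is biholomorphic to a connected component $M'$ of $\M(X',G')$, where $X'$ has genus at least $4$. Then $X$ is an \'etale cover of $X'$, and $H'$ is nonabelian.
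\end{proposition}

\begin{proof}
By Proposition \ref{prop:commute}, we may identify $M$ with $M'$ so that the cores agree and the two actions $\sigma$ and $\sigma'$ commute on them. Each action then preserves the irreducible components of the fixed locus of the other. By Lemma \ref{lem:minimal}, $\sigma'$ preserves $F$, and by Lemma \ref{lem:noaction} it fixes $F$ pointwise.

We claim that $F$ lies in an irreducible component $Z$ of the fixed locus of $\sigma'$ which is a Fuchsian locus for $X'$. Let $p\in F$ be a point for which the monodromy of $E_C$ has Zariski closure containing $C^0$. Such points are dense, by Lemma \ref{lem:dense}.

Suppose first that $\fc$ is semisimple. Then $C^0$ fixes no nonzero vector of $V_0$, which is $\fc$ for a magical triple and $\fg$ for the zero triple. So $\fz=0$ at $p$, and the germ of $M$ at $p$ is a quotient $\CC^m/\Delta$ by a finite group, which we may take without reflections. A finite cover of the circle action given by $\sigma'$ lifts to $\CC^m$, commutes with $\Delta$, and can be linearized. Hence the fixed locus of $\sigma'$ is, near $p$, the quotient of a linear subspace by $\Delta$. Let $Z$ be its unique irreducible component through $p$. It contains $F$.

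Let $\delta$ be a rational map from $Z$ to an abelian variety. It is regular near $p$, because $Z$ has a quotient singularity there. It is constant on the orbits of $\sigma$, which are rational curves. It is also constant on $F$, by the simple connectedness in Lemma \ref{lem:H3}. By Lemma \ref{lem:minimal}, the orbits of $\sigma$ near $p$ converge to points of $F$ near $p$. So $\delta$ is constant. Proposition \ref{prop:dichotomy}, applied to $X'$, shows that $Z$ is a Fuchsian locus.

Suppose now that $\fc$ is not semisimple. By (M1)--(M4) the triple is zero and $G$ is of Hermitian type. The center of $H$ acts on $\fm=\fm^+\oplus\fm^-$ by two opposite characters. At $p$ we have $\fz_\fm=0$, and $A$ is the center of $H$. So the germ of $M$ at $p$ is the product of the smooth germ $F$ and the cone of decomposable tensors in
\[
H^0(E(\fm^+)\otimes K)\otimes H^0(E(\fm^-)\otimes K).
\]
Both spaces of sections have dimension at least $g-1$, so the cone has an isolated singularity. Thus the singular locus of $M$ near $p$ is $F$, which is fixed by $\sigma'$. By Lemma \ref{lem:singular}, the Higgs bundle on $X'$ represented by $p$ has zero Higgs field. Hence $F$ lies in a component $Z$ of $\B(X',H')$, which is a fixed component by Lemma \ref{lem:minimal}. The claim is proved.

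The action $\sigma$ preserves $Z$, and it is trivial on $Z$ by Lemma \ref{lem:noaction}. As $F$ is an irreducible component of the fixed locus of $\sigma$, we get $Z=F$. We now apply Proposition \ref{prop:bundles} to the normalizations. One of its additional hypotheses holds: for the zero triple because $H$ is connected, and for a magical triple by (M3) and (M4). So $X$ is an \'etale cover of $X'$. Finally, $Y'\cong Y$ is not empty, so $H'$ is nonabelian.
\end{proof}

We are ready to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that one of $H$ and $H'$ is nonabelian, say $H$. Apply Proposition \ref{prop:main} to the component of the trivial Higgs bundle. We find that $X$ is an \'etale cover of $X'$ and that $H'$ is nonabelian. By symmetry $X'$ is an \'etale cover of $X$, so $X\cong X'$.

Otherwise, each of $G$ and $G'$ is $\SL(2,\RR)$ or $\PSL(2,\RR)$, and we are in the case $n=1$ of Section \ref{sec:collier}. The component with $d=0$ is the only singular one. The proof of Proposition \ref{prop:collier} recovers the principally polarized Jacobian from it, in the same way for both values of $a$.
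\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fuchsian loci and Collier components vary continuously over Teichm\"uller space. So the type of $\cC_X$, with its discrete invariants, does not depend on $X$. Part (1) is Proposition \ref{prop:prym}, and case (2c) is Proposition \ref{prop:collier}.

In cases (2a) and (2b), $\cC_X$ contains a Fuchsian locus for a zero or magical triple. If $\fc$ is abelian, then $\cC$ is a Collier component, because (M1) is excluded. Otherwise Proposition \ref{prop:main} shows that $X$ is an \'etale cover of $X'$. The two curves have the same genus, so they are isomorphic.

For part (3), fix $X$ and suppose that $\cC_{X'}\cong\cC_X$. The Hitchin functional $\|\Phi\|^2$ on $\cC_{X'}$ is proper, it is locally constant on the fixed locus, and it increases strictly with $|t|$ along the nonconstant orbits \cite{Hi1,Hi2}. Choose an irreducible component $Z$ of the fixed locus on which it attains its minimum. By Corollary \ref{cor:finite}, there are finitely many possibilities for the isomorphism class of $Z$. By Proposition \ref{prop:dichotomy}, one of the following four cases occurs.

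\emph{$Z$ is not a Fuchsian locus.} Then $\Jac(X')$ is a quotient of the Albanese variety of a resolution of $Z$. An abelian variety has countably many quotients, each with countably many polarizations. This leaves countably many $X'$.

\emph{$Z$ is a Fuchsian locus and $\fc$ is nonabelian.} By Proposition \ref{prop:bundles}, $Z$ determines a nonempty \'etale cover of $X'$. This leaves finitely many $X'$, by the theorem of de Franchis and Severi.

\emph{$Z$ is a Fuchsian locus, $\fc$ is abelian and $H^0(E_C(\fc))\neq0$.} Then $\Jac(X')$ is an isogeny factor of the abelian variety $P$ of Section \ref{sec:bundles}, whose isogeny class is determined by $Z$. This leaves countably many $X'$.

\emph{$Z$ is a Fuchsian locus, $\fc$ is abelian and $H^0(E_C(\fc))=0$.} Then the triple is nonzero, since $H$ is connected, and the automorphism group of a point $p\in Z$ is finite. By \eqref{eq:unobstructed}, a nonzero vector of negative weight in $\HH^1$ would give a nonconstant orbit converging to $p$ as $t\to\infty$. This is impossible at a minimum. So the triple is magical, by Lemma \ref{lem:minimal}. In case (M1), $\cC$ is a Hitchin component. In case (M2) it is a Prym component, because the monodromy on $\fc$ is nontrivial. Both have been excluded.
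\end{proof}

\begin{corollary}
The isomorphism class of the complex space $\cC_X$ is independent of $X$ if and only if $\cC$ is a Hitchin component.
\end{corollary}

\begin{proof}
A Hitchin component is a vector space of dimension $(g-1)\dim G$ \cite{Hi2}. For any other component, apply Theorem \ref{thm:B} to a curve which is not hyperelliptic.
\end{proof}

\begin{corollary}\label{cor:classical}
Let $G$ be as in the introduction. Suppose that either
\begin{enumerate}
\item $G$ is $\SL(n,\RR)$, $\PSL(n,\RR)$, $\SU^*(2n)$, $\Sp(p,q)$, or $\SO_0(p,q)$ with $p=1$ or $2<p\le q$, and $\cC$ is any component; or
\item $G$ is $\SU(n,n)$, $\Sp(2n,\RR)$, $\SO^*(4n)$ or $\SO_0(2,n)$, and $\cC$ is a component of maximal representations.
\end{enumerate}
Then $\cC_X$ fails to determine $X$ if and only if $\cC$ is a Hitchin component, or a Prym component whose double cover of $X$ is hyperelliptic.
\end{corollary}

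\begin{proof}
Every such component is a Hitchin component or satisfies one of the conditions (2a)--(2c) of Theorem \ref{thm:B}. For the first list this is proved in \cite{Hi1,Hi2,GO1,GO2,ABC}, and for the second in \cite{Go,BGG,GGM2}.
\end{proof}

The lists of groups in Corollary \ref{cor:classical} enter only through the classification of their components. For the exceptional groups, Theorem \ref{thm:B} gives the same conclusion for every component which contains a Fuchsian locus of a zero or magical triple.

\end{document}
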